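\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\sT}{\mathsf T}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Spectrum of Matrix-Valued $U$-Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, to first order, the spectrum of a matrix-valued $U$-statistic of any fixed order, under the assumption that the underlying independent variables have small influence. The empirical spectral distribution is given by non-crossing diagrams. The location of the spectrum, outliers included, is given by a deterministic problem on test vectors of bounded degree. For degenerate statistics of order two, this yields a closed formula for the largest eigenvalue. As an application, we find the limiting distribution and the extreme eigenvalues of a general class of association matrices that includes Kendall's $\tau$ and Hoeffding's $D$.
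\end{abstract}

\section{Introduction}

Most classical measures of association, such as Kendall's $\tau$, Hoeffding's $D$ and the distance covariance, are $U$-statistics. Computing one of them for every pair among $p$ variables produces a matrix whose eigenvalues are used for testing and for principal component analysis. For a single $U$-statistic, Hoeffding's decomposition~\cite{Hoe48} leads to a limit theory that covers all kernels at once. It is natural to ask for such a theory for the eigenvalues of a matrix.

Bandeira, Lodhia and Rigollet~\cite{BLR17} took the first step. They proved that the spectral distribution of Kendall's matrix converges to an affine image of the Mar\v{c}enko-Pastur law when the coordinates are independent and $p$ is proportional to the sample size $n$. Later work treated its largest eigenvalue~\cite{Bao19}, dependent coordinates~\cite{LWW23}, the regime $p\asymp n^2$~\cite{BES26} and related kernels~\cite{BE25}. A semicircle law for rank correlations such as Hoeffding's $D$ was obtained in~\cite{DHY26}. These results rest on the special structure of the matrix at hand.

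A sharp general theory is available in order one, that is, for sums of independent random matrices. Under two smallness conditions on the summands, the spectrum of such a sum is close to that of a deterministic operator from free probability~\cite{BBvH23,BvH24,BCSvH}. This extends to noncommutative polynomials in such sums. For general statistics of order $m\ge2$, the known inequalities control the norm up to logarithmic factors~\cite{HP93,MW19} or, in the recent work~\cite{BLNvH25}, up to a factor that depends on $m$. Such bounds cannot locate an edge or detect an outlier.

The main contribution of this paper is a sharp theory in every order. Let $Y=Y(X_1,\dots,X_N)$ be a symmetric $d\times d$ matrix that is a $U$-statistic of order $m$ in independent variables. The kernels may depend on the indices and on $d$. We call $Y$ \emph{admissible} if three parameters $\sigma,v,\rho$, which are the analogues in order $m$ of those used in~\cite{BvH24}, satisfy $\sigma=O(1)$ and $v+\rho=(\log d)^{-\omega(1)}$. They are defined in Section~\ref{sec:U}. Let $\mathcal P_K$ be the space of square integrable $\R^d$-valued functions of $X_1,\dots,X_N$ of Hoeffding degree at most $K$, and define the deterministic quantities
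\[
\lambda_K=\sup_{\psi\in\mathcal P_K}\frac{\E\langle\psi,Y\psi\rangle}{\E|\psi|^2},
\qquad
\delta_K(x)^2=\inf_{\psi\in\mathcal P_K}\frac{\E|(Y-x)\psi|^2}{\E|\psi|^2}.
\]

\begin{theorem}\label{thm:main}
Let $Y$ be admissible of fixed order $m$, with $\sigma(Y)\le\sigma$ for a constant $\sigma>0$, and let $d\to\infty$.
\begin{enumerate}
\item[(a)] For every $k$, we have $\|\E Y^k-\mathfrak m_k\|\to0$, and $d^{-1}\Tr(Y^k-\mathfrak m_k)\to0$ in probability, where $\mathfrak m_k$ is the sum over non-crossing diagrams in~\eqref{eq:nc}.
\item[(b)] For every $\varepsilon>0$ there is $K_0=K_0(m,\sigma,\varepsilon)$ with the following property. For each fixed $K\ge K_0$, with probability tending to one, $\|Y\|\le13\sigma$ and
\[
|\lambda_{\max}(Y)-\lambda_K|\le\varepsilon,\qquad
\sup_{|x|\le13\sigma}\big|\dist(x,\spec Y)-\delta_K(x)\big|\le\varepsilon .
\]
\end{enumerate}
\end{theorem}

The point of (b) is that $K$ does not depend on the dimension. Every eigenvalue of $Y$, even a single outlier, is detected by a vector of bounded degree, and every value so detected is close to an eigenvalue. Part (b) fails without the condition on $v$. If $Y$ is diagonal and its entries are independent normalized sums of $d$ signs, then $\sigma=v=1$ and $\lambda_K=O(\sqrt K)$, while $\lambda_{\max}(Y)\sim\sqrt{2\log d}$.

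In many cases the deterministic problem can be solved. Theorem~\ref{thm:formula} reduces it to a variational formula over $d\times d$ matrices for a class that contains every admissible degenerate statistic of order two. Theorem~\ref{thm:assoc} gives scalar formulas for association matrices with a general bounded kernel. The small influence assumption is a real restriction: it allows the entries of a data matrix to serve as the variables $X_i$, but in general not whole observations with arbitrarily dependent coordinates. We do not study fluctuations.

The proof views $Y$ as an operator on $L^2$, of which the moment method sees only the degrees up to $(\log d)^{O(1)}$. On these degrees, the creation and annihilation parts of $Y$ nearly satisfy the relations of free probability. This gives an inequality of the type found by Haagerup and Buchholz for free groups~\cite{Haa79,Buc99}. Our derivation of it follows the uniqueness argument for Toeplitz algebras~\cite{Pim97}. The passage from $U$-statistics to Fock space goes back to~\cite{DM83}, the use of $v$ to suppress crossings to~\cite{BBvH23}, and we take the flattening parameters from~\cite{HP93,BLNvH25}.

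\medskip\textsc{Notation:} We write $[k]=\{1,\dots,k\}$, $\|\cdot\|$ for operator and Hilbert space norms, and $\preceq$ for the semidefinite order. The space $\cH_j$ consists of the $\R^d$-valued functions of pure Hoeffding degree $j$, and $\Pi_K$ is the projection onto degrees at most $K$. A random matrix acts on these functions by multiplication. A sequence is \emph{negligible} if it is $O((\log d)^{-\kappa})$ for every $\kappa$.

\section{Matrix-valued $U$-statistics}\label{sec:U}

Let $X_i$ have law $P_i$ on $\Omega_i$. Let $\Omega$ be the disjoint union of the $\Omega_i$, with the measure $\mu=\sum_iP_i$. We call $i$ the \emph{site} of a point of $\Omega_i$. A \emph{kernel with $j$ legs} is a bounded measurable map $T:\Omega^j\to\R^{d_1\times d_2}$. It is \emph{reduced} if it vanishes whenever two arguments share a site and, in each argument, has mean zero on every $\Omega_i$. A bounded matrix-valued function of $X_1,\dots,X_N$ has the Hoeffding decomposition
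\[
Y=H_0+\sum_{j\ge1}Y_j,\qquad Y_j=\sum_{i_1<\dots<i_j}H_j(X_{i_1},\dots,X_{i_j}),
\]
where $H_0=\E Y$ and the $H_j$ are reduced kernels, symmetric in their legs. It is a \emph{$U$-statistic of order $m$} if $H_j=0$ for $j>m$.

A set $S\subset[j]$ of input legs defines two \emph{flattenings} of a kernel $T$:
\[
T[S]:L^2(\Omega^S;\R^{d_2})\to L^2(\Omega^{S^c};\R^{d_1}),\qquad
T\langle S\rangle:L^2(\Omega^S)\to L^2(\Omega^{S^c};\R^{d_1\times d_2}).
\]
Both are given by $f\mapsto\int T(x)f(x_S)\,d\mu^{\otimes S}(x_S)$, and $\R^{d_1\times d_2}$ carries the Frobenius norm. Put
\[
\sigma(T)=\max_S\|T[S]\|,\qquad v(T)=\max_{S\ne\emptyset}\|T\langle S\rangle\|,\qquad
\rho(T)=\max_{S\ne\emptyset}\ \sup_{x_S}\ \sigma\big(T(x_S,\cdot)\big),
\]
with $v=\rho=0$ when $j=0$. A sequence of reduced kernels with a fixed number of legs is \emph{admissible} if $\sigma(T)=O(1)$ and $v(T)+\rho(T)$ is negligible. The statistic $Y$ is admissible if $H_0,\dots,H_m$ are, and $\sigma(Y)=\max_j\sigma(H_j)$. For a centered sum $\sum_iZ_i$ of independent symmetric matrices, $\sigma^2=\|\sum_i\E Z_i^2\|$, $v^2$ is the norm of the covariance of the entries, and $\rho$ is the uniform bound on $\|Z_i\|$.

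Consider a product $H_{j_1}\cdots H_{j_k}$ and a pairing $\pi$ of all its legs in which no pair lies within one factor. A pair joining the factors $\alpha,\gamma$ and a pair joining the factors $\beta,\eta$ \emph{cross} if $\alpha<\beta<\gamma<\eta$. The inequalities are strict, so pairs that share a factor never cross. We define
\begin{equation}\label{eq:nc}
\mathfrak m_k=\sum_{j_1,\dots,j_k=0}^m\frac1{j_1!\cdots j_k!}\sum_{\pi\text{ non-crossing}}\int H_{j_1}\cdots H_{j_k},
\end{equation}
where paired variables are identified and integrated against $\mu$.

We turn to closed formulas. Fix $t\ge1$, and let $C$ be the part of multiplication by $Y_t$ that maps each $\cH_j$ to itself. For a $d\times d$ matrix $Z$ such that $Z-C$ is invertible on $\cH_t$, define the $d\times d$ matrix $\Sigma(Z)$ by
\[
u^\top\Sigma(Z)u'=\big\langle Y_tu,(Z-C)^{-1}Y_tu'\big\rangle_{L^2},\qquad u,u'\in\R^d .
\]

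\begin{theorem}\label{thm:formula}
Let $Y$ be admissible and symmetric. Assume that $\|H_j[S]\|\to0$ for all $j\ge1$ and all $S$, except possibly when $j=t$ and $|S|\in\{0,t/2,t\}$. Then, in probability,
\begin{equation}\label{eq:var}
\lambda_{\max}(Y)-\inf_Z\lambda_{\max}\big(H_0+Z+\Sigma(Z)\big)\to0,
\end{equation}
where $Z$ ranges over the symmetric matrices for which $Z-C$ is positive and boundedly invertible on $\mathcal P_t$. Moreover, $\|\E Y^k-M_k\|\to0$ for every $k$, where $M=\sum_kM_kz^{-k-1}$ is the formal power series that solves
\begin{equation}\label{eq:dyson}
M^{-1}=z-H_0-\Sigma(M^{-1}).
\end{equation}
\end{theorem}

The assumption on the flattenings is empty when $Y=H_0+Y_2$. If the flattening with $|S|=t/2$ also tends to zero, then $C$ may be replaced by $0$, so that $\Sigma(Z)=\E[Y_tZ^{-1}Y_t]$. In that case \eqref{eq:var} is Lehner's formula~\cite{Leh99} for the free model of the \emph{Gaussian} matrix with mean $H_0$ and the covariance of $Y_t$. This is a spectral counterpart of de Jong's central limit theorem~\cite{dJ90}.

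Finally, let $\xi_1,\dots,\xi_p\in\R^n$ be the columns of a data matrix with i.i.d.\ entries. For rank statistics this covers all independent coordinates with continuous laws. Let $h:\R^r\times\R^r\to\R$ be a fixed bounded measurable function with $h(x,y)=h(y,x)$, invariant under simultaneous permutations of $x$ and $y$. Fix $1\le s\le r$ and assume that, for i.i.d.\ data,
\begin{equation}\label{eq:rank}
\E\big[h(x,y)\mid x_1,\dots,x_{s-1},\,y\big]=0 .
\end{equation}
The normalized \emph{association matrix} has zero diagonal and entries
\[
Y_{kl}=f(\xi_k,\xi_l),\qquad
f(\xi,\xi')=\Big(\frac{n^s}p\Big)^{1/2}\binom nr^{-1}\sum_{I\subset[n],\,|I|=r}h(\xi_I,\xi'_I).
\]
Let $\sT$ be the integral operator with kernel $pf$ on $L^2$ of the law of one column.

\begin{theorem}\label{thm:assoc}
Let $p\to\infty$ with $p=O(n^s)$. Then, in probability,
\[
\lambda_{\max}(Y)-\inf_{w>\sup\spec\sT}\Big\{w+\frac1p\Tr\big[\sT^2(w-\sT)^{-1}\big]\Big\}\to0 .
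\]
The L\'evy distance between the empirical spectral distribution of $Y$ and the centered law with free cumulants $\kappa_j=p^{-1}\Tr\sT^j$, $j\ge2$, also tends to zero in probability.
\end{theorem}

The smallest eigenvalue is obtained by replacing $h$ with $-h$. The proof shows that $\|\sT\|^2=O(p/n^s)$. So for $p=o(n^s)$ the limit is a semicircle law, and the extreme eigenvalues converge to its edges.

Suppose instead that $p/\binom ns\to\gamma\in(0,\infty)$ and $\E[h\mid x_{[s]},y_{[s]}]=g(x_{[s]})g(y_{[s]})$ with $g\ne0$. Up to a bounded operator of squared Hilbert-Schmidt norm $o(p)$, $\sT$ is then a multiple of a projection of rank $\binom ns$. The limit is therefore an affine image of the Mar\v{c}enko-Pastur law with parameter $\gamma$.

For Kendall's $\tau$ we have $s=1$. The operator $\sT$ has $n-1$ eigenvalues that tend to $\frac23\sqrt\gamma$, and the others tend to zero. We recover the theorem of~\cite{BLR17}, along with the edge $\frac13+\frac23(1+\sqrt\gamma)^2$ of~\cite{Bao19}. The kernel of Hoeffding's $D$ is the symmetrization of $\frac14u(x)u(y)$, where
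\[
u(x)=(\mathbf 1_{x_2\le x_1}-\mathbf 1_{x_3\le x_1})(\mathbf 1_{x_4\le x_1}-\mathbf 1_{x_5\le x_1}).
\]
Here $s=2$ and $g$ is proportional to $\E[u\mid x_2,x_4]$. Hence the semicircle law holds for all $1\ll p\ll n^2$, with no outliers, and it turns into a Mar\v{c}enko-Pastur law when $p\asymp n^2$.

\section{Proof of Theorem~\ref{thm:main}}

It suffices to prove each convergence along an arbitrary free ultrafilter. We fix one, and all limits are taken along it.

A \emph{contraction} $W$ of two kernels $T,T'$ is obtained by pairing some legs of $T$ with legs of $T'$, multiplying the matrices in this order, and integrating the paired variables. Let $W^\circ$ be $W$ set to zero wherever two arguments share a site.

\begin{lemma}\label{lem:contr}
\begin{enumerate}
\item[(i)] $\sigma(W)\le\sigma(T)\sigma(T')$ and $v(W)\le v(T)\sigma(T')+\sigma(T)v(T')$.
\item[(ii)] If a set $S$ of legs of $W$ contains a leg of $T$ and omits an unpaired leg of $T'$, then $\|W[S]\|\le v(T)v(T')$.
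\item[(iii)] If $T,T'$ are admissible, then $W^\circ$ is admissible and $\sigma(W-W^\circ)$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $S$, let $y,y'$ be the variables of $T,T'$ in $S$, let $x,x'$ be their unpaired variables outside $S$, and let $z$ be the paired variables. Thus
\[
W_{\alpha\gamma}=\sum_\beta\int T_{\alpha\beta}(x,y,z)\,T'_{\beta\gamma}(x',y',z)\,dz .
\]

(i) The operator $W[S]$ is the flattening $(\gamma,y')\to(\beta,x',z)$ of $T'$ followed by the flattening $(\beta,y,z)\to(\alpha,x)$ of $T$, each tensored with an identity. If $y$ is nonempty, then $W\langle S\rangle$ is the map $y\to(\alpha,\beta,x,z)$, of norm at most $v(T)$, followed by the map $(\beta,y',z)\to(\gamma,x')$, of norm at most $\sigma(T')$. If $y'$ is nonempty, exchange the roles of $T$ and $T'$.

(ii) Here $y$ and $x'$ are nonempty. The number $\langle\varphi,W[S]\psi\rangle$ is the inner product of the two functions of $(\alpha,\beta,\gamma,x,y',z)$
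\[
\int T_{\alpha\beta}(x,y,z)\psi_\gamma(y,y')\,dy
\qquad\text{and}\qquad
\int T'_{\beta\gamma}(x',y',z)\varphi_\alpha(x,x')\,dx' .
\]
Their norms are at most $v(T)\|\psi\|$ and $v(T')\|\varphi\|$.

(iii) Applying (i) with some variables frozen shows that $\rho(W)$ is negligible. The indicator that $x_1,x_2$ share a site equals $\E[\epsilon(x_1)\epsilon(x_2)]$, where $\epsilon$ assigns independent signs to the sites. Multiplying a kernel by $\epsilon(x_1)$ changes no flattening norm. Hence multiplying by such an indicator, or by its complement, at most doubles $\sigma$, $v$ and $\rho$. It also preserves the mean zero property, so $W^\circ$ is admissible.

By the same remark, to bound $\sigma(W-W^\circ)$ it suffices to treat the part of $W$ on which a given leg of $T$ and a given leg of $T'$ share a site. Restrict these legs to $\Omega_i$, and let $T_i,T_i'$ be the two resulting flattenings in the proof of (i). We must bound $\|\sum_iT_iT_i'\|$. Since $P_i$ is a probability measure, $\|T_i\|\le\rho(T)$ and $\|T_i'\|\le\rho(T')$. If the leg of $T'$ is an output, then different $i$ give orthogonal ranges, and
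\[
\Big\|\sum_iT_iT_i'\psi\Big\|^2\le\rho(T)^2\sum_i\|T_i'\psi\|^2\le\rho(T)^2\sigma(T')^2\|\psi\|^2 .
\]
If the leg of $T$ is an input, apply this argument to the adjoint. In the remaining case the sum is block diagonal in $i$, and its norm is at most $\rho(T)\rho(T')$.
\end{proof}

We now work on the Fock space $\cF=\bigoplus_j\cF_j$ described in Appendix~\ref{app}. A kernel whose legs are split into $a$ creators and $b$ annihilators defines an operator $\cO(T)$ of \emph{type} $(a,b)$. It is determined by its restriction $\tau:\cF_b\to\cF_a$, and we also denote it by $\Gamma(\tau)$. For sequences of operators, write $x\approx y$ if $\|(x-y)\Pi_{(\log d)^\kappa}\|$ is negligible for every $\kappa$. By~\eqref{eq:crude}, this relation is preserved under multiplication by $\cO(T)$ whenever $\sigma(T)=O(1)$.

Let $\mathfrak A$ be the linear span of the sequences $\cO(T)$ with $T$ admissible of size $d\times d$, taken modulo $\approx$. Put
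\[
\|x\|_\infty=\sup_\kappa\ \lim\|x\Pi_{(\log d)^\kappa}\| .
\]
Every $x\in\mathfrak A$ changes the degree by a bounded amount. Hence $\|xy\|_\infty\le\|x\|_\infty\|y\|_\infty$ and $\|x^*x\|_\infty=\|x\|_\infty^2$.

\begin{lemma}\label{lem:prod}
Let $T,T'$ be admissible, of types $(a,b)$ and $(a',b')$, and let $c=\min(b,a')$.
\begin{enumerate}
\item[(i)] $\cO(T)\cO(T')\approx\cO(T'')$ for an admissible $T''$ of type $(a+a'-c,\,b+b'-c)$. In particular, $\mathfrak A$ is an algebra.
\item[(ii)] If $\cO(T)=\Gamma(\tau)$, then $\|\cO(T)\|_\infty\le\lim\|\tau\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand the product by Wick's formula~\eqref{eq:wick}. A contraction with fewer than $c$ pairs leaves an annihilator of $T$ and a creator of $T'$ unpaired. Its contribution is $\approx0$ by Lemma~\ref{lem:contr}(ii) and~\eqref{eq:crude}. In the other terms, replace $W$ by $W^\circ$. This proves (i).

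The same argument gives $\Gamma(\tau)^*\Gamma(\tau)\approx y:=\Gamma(\tau^*\tau)$. By Lemma~\ref{lem:contr}(i), the kernel of $\tau^*\tau$ has negligible $v$, so also $y^2\approx\Gamma((\tau^*\tau)^2)$. The map $\Gamma$ preserves positivity on type $(b,b)$. Therefore $0\preceq\Gamma((\tau^*\tau)^2)\preceq\|\tau\|^2y$. On the degrees up to $(\log d)^\kappa$ we obtain $\|y\|^2\le\|\tau\|^2\|y\|+o(1)$, and (ii) follows.
\end{proof}

Let $\cV_r$ be the space of sequences of vectors in $\bigoplus_{j\le r}\cF_j$ whose components are admissible $d\times1$ kernels. By Wick's formula and Lemma~\ref{lem:contr}(iii), $\mathfrak A$ preserves $\bigcup_r\cV_r$ up to vectors of negligible norm. Define
\[
\|x\|_{(r)}=\sup\big\{\lim\|x\psi\|:\ \psi\in\cV_r,\ \lim\|\psi\|\le1\big\}\le\|x\|_\infty .
\]
Let $\mathfrak B_r\subset\mathfrak A$ be the span of the types $(j,j)$ with $j\le r$. The next proposition is the heart of the proof.

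\begin{proposition}\label{prop:haag}
If $x\in\mathfrak B_r$, then $\|x\|_\infty=\|x\|_{(r)}$. If $x\in\mathfrak A$ is a sum of terms of types $(a,b)$ with $a,b\le r$, then
\[
\|x\|_\infty\le(2r+1)\|x\|_{(r)} .
\]
\end{proposition}

\begin{proof}
Let $x=\sum_{j\le r}\Gamma(\tau_j)\in\mathfrak B_r$, and let $T$ be the kernel of $\tau_j$. Choose a unit vector $\varphi$ such that $\psi=\tau_j^*\varphi$ satisfies $\|\psi\|\ge\|\tau_j\|-1/d$. Up to a constant factor, $\psi(y)=\int T(x',y)^\top\varphi(x')\,dx'$. This kernel is reduced, and the Cauchy-Schwarz inequality bounds its parameters $\sigma,v,\rho$ by constant multiples of those of $T$. Thus $\psi\in\cV_r$. Moreover, $\|\tau_j\psi\|\ge\langle\varphi,\tau_j\psi\rangle=\|\psi\|^2$, and $\Gamma(\tau_l)\psi=0$ for $l>j$. By Lemma~\ref{lem:prod}(ii),
\[
\lim\|\tau_j\|\le\|x\|_{(r)}+\sum_{l<j}\lim\|\tau_l\|,
\qquad\text{and hence}\qquad
\|x\|_\infty\le2^{r+1}\|x\|_{(r)} .
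\]
By Lemma~\ref{lem:prod}(i), $\mathfrak B_r$ is closed under products, with the same $r$. It acts on $\cV_r$ as a $*$-algebra, and $\|\cdot\|_{(r)}$ is the corresponding operator norm. Apply the last inequality to $(x^*x)^{2^k}$, take roots, and let $k\to\infty$. This gives the first claim.

For the second, write $x=\sum_{|e|\le r}x_e$, where $x_e$ changes the degree by $e$. Lemma~\ref{lem:prod}(i) shows that $x_e^*x_e\in\mathfrak B_r$, so $\|x_e\|_\infty=\|x_e\|_{(r)}$. Since $x_e$ sends different degrees to different degrees, the latter norm can be computed on vectors $\psi$ of a single degree. For these, $x_e\psi$ is an orthogonal component of $x\psi$. Hence $\|x_e\|_{(r)}\le\|x\|_{(r)}$.
\end{proof}

We now return to $U$-statistics. The Hoeffding decomposition defines an isometry $J$ from $L^2$ into $\cF$. It sends the function with symmetric reduced kernels $\Psi_j$ to $(\Psi_j/\sqrt{j!})_{j\ge0}$. For an admissible $U$-statistic $F$, possibly rectangular, with kernels $H_j$, put
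\[
\hat F=\sum_{a+b\le m}\frac1{a!\,b!}\,\cO\big(H_{a+b}^{a,b}\big),
\]
where $H_{a+b}^{a,b}$ is $H_{a+b}$ with $a$ legs declared creators and $b$ declared annihilators.

\begin{lemma}\label{lem:inter}
$\hat FJ\approx JF$.
\end{lemma}

\begin{proof}
Let $E_i$ be the space of centered functions in $L^2(P_i)$. Then $L^2$ is the tensor product of $\R^d$ with the spaces $\R\oplus E_i$, and $\cF$ is its tensor product with the Fock spaces over the $E_i$. Let $D_i$ be the projection onto the states of nonzero degree at site $i$. For $f\in E_i$ bounded, on $\R\oplus E_i$,
\begin{align*}
\text{multiplication by }f&=\mathsf a^*(f)(1-D_i)+\mathsf a(f)+D_ifD_i,\\
\mathsf a^*(f)+\mathsf a(f)&=\mathsf a^*(f)(1-D_i)+\mathsf a(f)+\mathsf a^*(f)D_i .
\end{align*}
Expand $JF$ and $\hat FJ$ accordingly. Each term splits its sites into three sets $I_+,I_-,I_0$, one for each summand above. The terms with $I_0=\emptyset$ are the same in both expansions.

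Fix the sizes of the three sets, with $|I_0|\ge1$. In either expansion, let $R_{I_0}$ be the sum of the terms with a given $I_0$. When the variables $x_{I_0}$ are frozen, the sum over $I_\pm$ is a compression of $\cO(H_j(x_{I_0},\cdot))/(|I_+|!\,|I_-|!)$. By~\eqref{eq:crude}, its norm on degrees up to $K$ is at most $(K+m)^{m/2}\rho(H_j)$. We obtain $R_{I_0}$ from this operator-valued function of $x_{I_0}$ in one of two ways. Either we multiply by it and center, or we insert $x_{I_0}$ as new variables and symmetrize, which costs a factor $\sqrt2$ per site. In both cases
\[
\|R_{I_0}\Pi_K\|\le(2K+2m)^{m/2}\rho(H_j).
\]
Furthermore, $R_{I_0}=D_{I_0}R_{I_0}D_{I_0}$, where $D_{I_0}=\prod_{i\in I_0}D_i$. On degrees up to $K+m$ we have $\sum_{I_0}D_{I_0}\preceq(K+m)^m$. By the Cauchy-Schwarz inequality,
\[
\Big\|\sum_{I_0}R_{I_0}\Pi_K\Big\|\le(2K+2m)^{3m/2}\rho(H_j),
\]
which is negligible for $K=(\log d)^\kappa$.
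\end{proof}

For a real polynomial $P$, put $Q=P(Y)$ and $\hat Q=P(\hat Y)$. Then $\hat QJ\approx JQ$. We also record a consequence for scalars. Let $\psi$ be an admissible $d\times1$ statistic. Then
\begin{equation}\label{eq:conc}
\operatorname{Var}\big(\psi^\top Q\psi\big)\to0 .
\end{equation}
Indeed, $J(\psi^\top Q\psi)$ is, up to a negligible error, the product of the corresponding Fock operators applied to the vacuum. By Wick's formula this is a finite sum of $1\times1$ kernels, whose parameter $v$ is negligible by Lemma~\ref{lem:contr}(i). The $L^2$ norm of a $1\times1$ kernel with at least one leg is at most $v$. So only the constant term survives.

\begin{proposition}\label{prop:norm}
Let $r=m\deg P$. The random norm $\|Q\|$ converges in probability to $\|\hat Q\|_\infty$. If $k$ is a power of two and $K\ge2kr$ is fixed, then
\[
\lim\|\Pi_KQ\Pi_K\|\le\|\hat Q\|_\infty\le(2kr+1)^{1/k}\lim\|\Pi_KQ\Pi_K\| .
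\]
\end{proposition}

\begin{proof}
Let $q=\lceil(\log d)^2\rceil$. The basis vectors $e_\alpha$ of $\R^d$ have degree zero, and $Q$ raises the degree by at most $r$. Therefore
\[
\E\|Q\|^{2q}\le\sum_{\alpha=1}^d\E|Q^qe_\alpha|^2\le d\,\|Q\Pi_{qr}\|^{2q} .
\]
Since $\lim\|Q\Pi_{qr}\|\le\|\hat Q\|_\infty$, Markov's inequality gives $\|Q\|\le\|\hat Q\|_\infty+o_P(1)$.

Conversely, every element of $\cV_j$ has the form $J\psi$ for an admissible $d\times1$ statistic $\psi$. By~\eqref{eq:conc}, both $|\psi|^2$ and $|Q\psi|^2$ concentrate around their means. Hence $\|Q\|\ge\|\hat Q\|_0-o_P(1)$, where $\|\cdot\|_0=\sup_j\|\cdot\|_{(j)}$. This seminorm is submultiplicative, and Proposition~\ref{prop:haag} gives
\[
\|\hat Q\|_\infty^k=\|\hat Q^k\|_\infty\le(2kr+1)\|\hat Q^k\|_{(kr)}\le(2kr+1)\|\hat Q\|_0^k .
\]
Letting $k\to\infty$ shows that $\|\hat Q\|_0=\|\hat Q\|_\infty$, which proves the convergence.

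Finally, $\|\hat Q^k\|_{(kr)}\le\lim\|Q^k\Pi_{kr}\|$, and $Q^k\Pi_{kr}=(\Pi_KQ\Pi_K)^k\Pi_{kr}$. Together with the last display, this is the stated upper bound. The lower bound follows from $\hat QJ\approx JQ$.
\end{proof}

We can now prove (b). By Lemma~\ref{lem:prod}(ii),
\[
\|\hat Y\|_\infty\le\sigma\Big(\sum_{a\ge0}(a!)^{-1/2}\Big)^2<13\sigma .
\]
Put $L=26\sigma$, and apply Proposition~\ref{prop:norm} to $Q=L+Y$ and to $Q=L^2-(Y-x)^2$, where $|x|\le13\sigma$. With probability tending to one, their norms are $L+\lambda_{\max}(Y)$ and $L^2-\dist(x,\spec Y)^2$. The norms of their compressions are eventually $L+\lambda_K$ and $L^2-\delta_K(x)^2$. Choose $k$, depending only on $m,\sigma,\varepsilon$, so that $(4km+1)^{1/k}$ is close enough to one, and set $K_0=4km$. This proves (b) for a fixed $x$. Both $\delta_K$ and $\dist(\cdot,\spec Y)$ are $1$-Lipschitz, so a finite net gives the supremum.

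It remains to prove (a). By Lemma~\ref{lem:inter} and Wick's formula, $\E Y^k$ equals, up to a negligible error, the sum~\eqref{eq:nc} extended to all pairings with no pair inside a factor. Suppose that two pairs cross, at the factors $\alpha<\beta<\gamma<\eta$. Let $T$ be the contraction of the factors $\alpha+1,\dots,\beta$, let $T'$ be that of the factors $\beta+1,\dots,\gamma$, and let $W$ be the contraction of $T$ with $T'$. Let $S$ consist of the legs of $W$ that are paired with factors beyond $\gamma$. Then $S$ contains a leg of $T$ and omits an unpaired leg of $T'$. By Lemma~\ref{lem:contr}, $\|W[S]\|$ is negligible. The whole term is a composition of $W[S]$ with flattenings of the other factors, tensored with identities, so it is negligible too.

Lastly, \eqref{eq:conc} applies to every sequence of deterministic unit vectors. Thus the variances of the diagonal entries of $Y^k$ tend to zero uniformly, and so does the variance of their average. This completes the proof of Theorem~\ref{thm:main}.

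\section{Proof of Theorem~\ref{thm:formula}}

In this section, $o(1)$ denotes an operator whose norm on each fixed $\mathcal P_K$ tends to zero. Let $B$ be the part of multiplication by $Y_t$ that lowers the degree by $t$. By the assumption, \eqref{eq:crude} and Lemma~\ref{lem:inter},
\[
Y=Y'+o(1),\qquad Y'=H_0+B+C+B^* .
\]
Up to $\approx$, the isometry $J$ intertwines $B$, $C$, $B^*$ with elements $\hat B$, $\hat C$, $\hat B^*$ of $\mathfrak A$ of types $(0,t)$, $(t/2,t/2)$, $(t,0)$. If $t$ is odd, then $\hat C=0$.

\begin{lemma}\label{lem:self}
Let $Z$ be a bounded sequence of symmetric matrices such that $Z-C\succeq\delta>0$ on $\mathcal P_t$. Then $Z-C\succeq\delta-o(1)$ on each $\mathcal P_K$, and
\[
B(Z-C)^{-1}B^*=\Sigma(Z)+o(1).
\]
\end{lemma}

\begin{proof}
For a large constant $L$, the element $L-Z+\hat C$ of $\mathfrak B_t$ has $\|\cdot\|_{(t)}$-norm at most $L-\delta$. The first claim follows from Proposition~\ref{prop:haag}.

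We may therefore approximate $(Z-C)^{-1}$ uniformly by polynomials in $Z-C$. Let $\omega$ be any word in $\hat C$ and bounded deterministic matrices. By Lemma~\ref{lem:prod}(i), $\omega\hat B^*$ has type $(t,0)$ modulo $\approx$, and so $\hat B\omega\hat B^*$ has type $(0,0)$. It is thus a deterministic matrix, which we identify by restricting to degree zero.
\end{proof}

Let $\lambda_*$ be the infimum in~\eqref{eq:var}. It is bounded, because a large multiple of the identity is feasible. A nearly optimal $Z$ satisfies $0\preceq Z\preceq\lambda_*+1-H_0$. Replacing $Z$ with $Z+\delta$ raises the objective by at most $\delta$ and makes Lemma~\ref{lem:self} applicable. Expanding the inequality $(Z-C-B)(Z-C)^{-1}(Z-C-B^*)\succeq0$ gives
\[
Y'\preceq H_0+Z+B(Z-C)^{-1}B^*=H_0+Z+\Sigma(Z)+o(1).
\]
Hence $\lim\lambda_K\le\lim\lambda_*$ for every $K$. By Theorem~\ref{thm:main}, $\lambda_{\max}(Y)\le\lambda_*+o_P(1)$.

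For the converse, let $\lambda=\delta+\sup_K\lim\lambda_K$ with $\delta>0$. Define operators that preserve the degree by
\[
\mathsf Z_0=\lambda-H_0-C,\qquad\mathsf Z_{k+1}=\lambda-H_0-C-B\,\mathsf Z_k^{-1}B^* .
\]
On $\cH_j$, the operator $\mathsf Z_k$ is the Schur complement of the compression of $\lambda-Y'$ to $\cH_j\oplus\cH_{j+t}\oplus\dots\oplus\cH_{j+kt}$. In particular, $\mathsf Z_k\succeq\delta-o(1)$. By induction and Lemma~\ref{lem:self}, $\mathsf Z_k=Z_k-C+o(1)$, where
\begin{equation}\label{eq:iter}
Z_0=\lambda-H_0,\qquad Z_{k+1}=\lambda-H_0-\Sigma(Z_k).
\end{equation}
Each $Z_k$ is eventually feasible.

Let $G_k$ be the above compression for $j=0$. Its spectrum eventually lies in an interval $[\delta/2,L]$ that does not depend on $k$. The $\cH_0$ block of $G_k^{-1}$ is $Z_k^{-1}+o(1)$. For a polynomial $P$ of degree at most $k$, the $\cH_0$ blocks of $P(G_k)$ and $P(G_{k+1})$ coincide. Approximating $1/x$ by polynomials on $[\delta/2,L]$, we see that $\lim\|Z_k-Z_{k+1}\|$ tends to zero as $k\to\infty$. Since
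\[
H_0+Z_k+\Sigma(Z_k)=\lambda+Z_k-Z_{k+1},
\]
we conclude that $\lim\lambda_*\le\lambda$. Letting $\delta\to0$ and using Theorem~\ref{thm:main} proves~\eqref{eq:var}.

To obtain~\eqref{eq:dyson}, run the same recursion with a formal variable $z$ in place of $\lambda$. Each coefficient involves finitely many words $B\omega B^*$, and each of these is a deterministic matrix up to $o(1)$, as in Lemma~\ref{lem:self}. For $j\le k$, the coefficient of $z^{-j-1}$ in the $\cH_0$ block of $G_k^{-1}$ is $\E Y^j+o(1)$. The same coefficient of $Z_k^{-1}$ is $M_j$. This completes the proof.

\section{Proof of Theorem~\ref{thm:assoc}}

The independent variables are the $np$ entries of the data matrix, so the sites are the pairs $(i,k)\in[n]\times[p]$, and $d=p$. Apply Hoeffding's decomposition to $h$ in its $2r$ arguments. The entry $Y_{kl}$ becomes a sum of terms that depend on the entries of $\xi_k$ in a set $I$ of rows and on the entries of $\xi_l$ in a set $I'$ of rows. Put $a=|I|$, $b=|I'|$ and $u=|I\cup I'|$. By~\eqref{eq:rank}, $a,b\ge s$. The corresponding kernel is $O(n^{s/2-u}p^{-1/2})$.

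We bound the flattenings by Schur's test, as is done for chaos of combinatorial type in~\cite{BLNvH25}. A term has two column labels $k,l$, each with $p$ values, and $u$ row labels, each with $n$ values. A leg reveals its row and column labels. The row index of the matrix reveals $k$, and the column index reveals $l$. Call a label \emph{shared} if it is revealed on both the input and the output side, or by a frozen leg. The product of the largest numbers of nonzero blocks in a row and in a column of the flattening is at most the product of the numbers of values of the unshared labels. Therefore each flattening has squared norm
\begin{equation}\label{eq:schur}
O\Big(p\,n^{s-u}\Big/\prod_{\text{shared labels}}(\text{number of values})\Big).
\end{equation}
Note that $u\ge s$, with equality only if $I=I'$ and $a=b=s$. Write $\theta=1/\min(n,p)$, which is negligible.

For $\rho$, a frozen leg makes a row label and a column label shared, so~\eqref{eq:schur} is $O(1/n)$. For $v$, an input leg makes its column label shared. If $u=s$, then its row label or the other column label is shared as well. So~\eqref{eq:schur} is $O(\theta)$. For $\sigma$ there are two cases.
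\begin{itemize}
\item Neither $k$ nor $l$ is shared. Then the legs in column $l$ are the inputs and those in column $k$ are the outputs. The rows in $I\cap I'$ are shared, so~\eqref{eq:schur} is $O(pn^{s-a-b})$. This is $O(p/n^s)$ if $a=b=s$, and $O(1/n)$ otherwise.
\item One of $k,l$ is shared. Then~\eqref{eq:schur} is $O(n^{s-u})$. If $u=s$ and there are both input and output legs, then a second label is shared, and we get $O(\theta)$.
\end{itemize}
Hence $Y$ is admissible, and Theorem~\ref{thm:formula} applies with $t=2s$ and $H_0=0$.

Let $\mathcal E$ be the space of functions of one column that have pure degree $s$. Let $f_s$ be the component of $f$ in $\mathcal E\otimes\mathcal E$, and let $\sT_s$ be the operator with kernel $pf_s$. The count in the first case, together with $\E f^2=O(1/p)$ and $\E(f-f_s)^2=O(1/(np))$, gives
\[
\|\sT\|^2=O(p/n^s),\quad\|\sT-\sT_s\|\to0,\quad\Tr\sT^2=O(p),\quad\Tr(\sT-\sT_s)^2=o(p).
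\]
We may thus replace $\sT$ with $\sT_s$ in the statement.

On each fixed degree, $\hat C=\Gamma(c)+o(1)$, where $c$ is the flattening from the first case. Explicitly,
\[
c\big(e_l\otimes\varphi(\xi_l)\big)=\frac1p\sum_{k\ne l}e_k\otimes(\sT_s\varphi)(\xi_k),\qquad\varphi\in\mathcal E,
\]
and $c$ vanishes on the orthogonal complement of these vectors. So the top of the spectrum of $c$ is $\sup\spec\sT+o(1)$. By Proposition~\ref{prop:haag}, applied in $\mathfrak B_s$, the same holds for $C$ on $\mathcal P_t$.

For $F\in\mathcal E\otimes\mathcal E$, define $\beta_F:\R^p\to\cH_t$ by $\beta_Fe_l=\sum_{k\ne l}e_k\otimes F(\xi_k,\xi_l)$. Then $Y_tu=\beta_{f_s}u$ for $u\in\R^p$, and by orthogonality
\[
\beta_F^*\beta_G=(p-1)\langle F,G\rangle I_p .
\]
Identify $\cH_t$ with its image under $J$. On $e_k\otimes F(\xi_k,\xi_l)$, the operator $\Gamma(c)$ can only annihilate the $s$ legs in column $k$. It follows that
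\[
\Gamma(c)\beta_F=\frac{p-2}p\,\beta_{(\sT_s\otimes1)F}+O(\|F\|)
\]
in operator norm. The error collects the terms in which the new legs are created in column $l$; these are orthogonal for different $l$. Since $\|f_s\|=O(p^{-1/2})$, we obtain for every $j\ge0$
\[
\beta_{f_s}^*C^j\beta_{f_s}=p\big\langle f_s,(\sT_s^j\otimes1)f_s\big\rangle I_p+o(1)=\frac1p\Tr\big(\sT^{j+2}\big)I_p+o(1).
\]
By polynomial approximation, for bounded $w\ge\sup\spec\sT+\delta$,
\[
\Sigma(wI_p)=\frac1p\Tr\big[\sT^2(w-\sT)^{-1}\big]I_p+o(1).
\]
Taking $Z=wI_p$ in~\eqref{eq:var} gives the upper bound on $\lambda_{\max}(Y)$. The last display also shows that the matrices $Z_k$ in~\eqref{eq:iter} are scalar up to $o(1)$. The proof of~\eqref{eq:var} therefore gives the matching lower bound.

Similarly, the solution of~\eqref{eq:dyson} is, coefficient by coefficient and up to $o(1)$, the scalar series $g$ that solves
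\[
\frac1g=z-\sum_{j\ge2}\kappa_jg^{j-1}.
\]
This is the Cauchy transform of the centered compound free Poisson law with free cumulants $\kappa_j$. These laws have uniformly bounded supports, and $\|Y\|$ is bounded with probability tending to one. Theorem~\ref{thm:main}(a) now yields the claim on the spectral distribution.

\appendix
\section{The symmetric Fock space}\label{app}

We recall standard facts; see~\cite{Jan97}. Let $E=\bigoplus_iE_i\subset L^2(\Omega,\mu)$, where $E_i$ is the space of centered functions in $L^2(P_i)$. Let $\cF_j$ be the space of symmetric elements of $\R^d\otimes E^{\otimes j}$, with the norm of $L^2(\Omega^j;\R^d)$. We write $\Pi_K$ also for the projection onto $\bigoplus_{j\le K}\cF_j$, and $\mathsf a^*,\mathsf a$ for the creation and annihilation operators.

Let $T$ be a kernel that is centered in each variable, with $a$ creators and a set $S$ of $b$ annihilators. The normally ordered operator
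\[
\cO(T)=\int T(x,y)\,\mathsf a^*(x_1)\cdots\mathsf a^*(x_a)\,\mathsf a(y_1)\cdots\mathsf a(y_b)\,dx\,dy
\]
vanishes on $\cF_j$ for $j<b$. For $j\ge b$, it acts on $\cF_j$ as
\[
\frac{\sqrt{j!\,(j-b+a)!}}{(j-b)!}\ \mathrm{Sym}\circ\big(T[S]\otimes\mathrm{Id}\big),
\]
where $\mathrm{Sym}$ is the orthogonal projection onto symmetric functions. In particular,
\begin{equation}\label{eq:crude}
\|\cO(T)\Pi_K\|\le(K+a)^{(a+b)/2}\,\|T[S]\| .
\end{equation}
We may always symmetrize $T$ in its creators and in its annihilators. The restriction of $\cO(T)$ to $\cF_b$ is then $\tau=\sqrt{a!\,b!}\,T[S]$, and we write $\cO(T)=\Gamma(\tau)$. We have $\Gamma(\tau)^*=\Gamma(\tau^*)$. If $a=b$, then $\Gamma(\tau)=\binom jb\mathrm{Sym}\circ(\tau\otimes\mathrm{Id})$ on $\cF_j$, so $\tau\succeq0$ implies $\Gamma(\tau)\succeq0$.

Wick's formula states that
\begin{equation}\label{eq:wick}
\cO(T)\,\cO(T')=\sum_\pi\cO(W_\pi),
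\end{equation}
where $\pi$ runs over the partial pairings of annihilators of $T$ with creators of $T'$, and $W_\pi$ is the corresponding contraction. If $T$ has as many annihilators as $T'$ has creators, then the complete pairings contribute $\Gamma(\tau\tau')$.

\end{document}
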